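\documentclass[english]{article}
\usepackage{amsmath,amssymb}
\def\F{\mathcal{F}}
\def\B{\mathcal{B}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\qed{$\hfill\Box$}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title{An exact Tur\'an result for weakly triangle-free $r$-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantel's theorem identifies the largest triangle-free graph of each order. Mubayi and Pikhurko asked whether it extends to $r$-graphs in which no edge contains more than half of the symmetric difference of two others. Chao and Yu showed that this is so asymptotically, and Liu that it is so when the order $n$ is large in terms of $r$. We settle the problem for all $n\geq r\geq 2$: the balanced complete $r$-partite $r$-graph $S_r(n)$ is the unique such $r$-graph of maximum size. The proof needs only a weaker hypothesis, and gives an inequality for non-uniform hypergraphs that extends the Moon--Moser bound on maximal cliques. The problem was posed as a repair of Bollob\'as's conjecture on cancellative $r$-graphs, which Shearer disproved for $r\geq 10$. We show that this conjecture also fails for $r=8$ and $r=9$.
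\end{abstract}

\section{Introduction}
A \emph{hypergraph} $G$ consists of a finite set $V(G)$ of \emph{vertices} and a family $E(G)$ of non-empty subsets of $V(G)$, its \emph{edges}. It has \emph{order} $|V(G)|$ and \emph{size} $e(G)=|E(G)|$, and it is an \emph{$r$-graph} if each edge has $r$ vertices. Split $n$ vertices into $r$ classes whose sizes differ by at most one, and let $S_r(n)$ be the $r$-graph of all sets with one vertex in each class. If $n=cr+d$ with $0\leq d<r$, then the size of $S_r(n)$ is
\[
s_r(n)=c^{r-d}(c+1)^d.
\]

Mantel \cite{M} showed that a triangle-free graph of order $n$ has at most $s_2(n)$ edges. One way to extend the hypothesis is to call an $r$-graph \emph{cancellative} if it has no edges $A\neq B$ and $C$ with $A\triangle B\subseteq C$.

\begin{thm}[Bollob\'as \cite{B}]\label{bol:thm}
A cancellative 3-graph of order $n\geq3$ has at most $s_3(n)$ edges, and only $S_3(n)$ attains this bound.
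\end{thm}

Bollob\'as conjectured that $s_r(n)$ is the maximum for every $r$. This was confirmed by Sidorenko \cite{Si} for $r=4$ and by Frankl and F\"uredi \cite{FF} for $n\leq 2r$. However, a construction of Shearer \cite{Sh} refutes it for every $r\geq10$, and for all large $n$ once $r\geq 11$.

Mubayi and Pikhurko proposed a repair. An $r$-graph is \emph{weakly triangle-free} if
\[
|C\cap(A\triangle B)|\leq \tfrac12|A\triangle B|
\]
for all edges $A,B,C$. Clearly $S_r(n)$ has this property, and they asked \cite[Problem 20]{MPS} whether it is a largest such $r$-graph of order $n$.

Progress on this question has come from a weaker condition. We say that edges $A,B,C$ of a hypergraph, not necessarily distinct, form a \emph{tent} if
\[
A\subseteq B\cup C\qquad\textrm{and}\qquad B\cap C\not\subseteq A.
\]
In a tent $C$ contains all of $A\setminus B$ and a vertex of $B\setminus A$, so weakly triangle-free $r$-graphs are tent-free. In turn tent-free $r$-graphs are cancellative, and for $r\leq3$ the three notions agree. The next result was proved with the entropy method.

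\begin{thm}[Chao and Yu \cite{CY}]\label{cy:thm}
A tent-free $r$-graph of order $n$ has at most $(n/r)^r$ edges.
\end{thm}

This is exact when $r$ divides $n$. Liu combined it with a stability argument.

\begin{thm}[Liu \cite{L}]\label{liu:thm}
For each $r\geq2$ there is $n_0(r)$ such that, for $n\geq n_0(r)$, the only tent-free $r$-graph of order $n$ and maximum size is $S_r(n)$.
\end{thm}

For large $n$ these authors need to forbid only the tents with $|B\cap C|=1$, and later work \cite{IY,MZ} has shortened that list. These results leave the question open when $n$ is not large in terms of $r$. In that range rounding matters: for $n=5r/2$ the bound of Theorem \ref{cy:thm} is $(25/24)^{r/2}s_r(n)$. We answer the question in full.

\begin{thm}\label{main:thm}
For all $n\geq r\geq2$, a tent-free $r$-graph of order $n$ has at most $s_r(n)$ edges, with equality only for $S_r(n)$. In particular $S_r(n)$ is the unique weakly triangle-free $r$-graph of order $n$ and maximum size.
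\end{thm}

The case $r=3$ is Theorem \ref{bol:thm}. The bound comes from an inequality in which edges of different sizes are allowed.

\begin{thm}\label{lym:thm}
If $G$ is a tent-free hypergraph of order $n$ then
\[
\sum_{A\in E(G)}\frac1{s_{|A|}(n)}\leq1.
\]
\end{thm}

Since $y\leq3^{y/3}$ for every positive integer $y$, we have $s_r(n)\leq 3^{n/3}$. So a tent-free hypergraph has at most $3^{n/3}$ edges. The maximal cliques of a graph are tent-free, and for them this is the bound of Moon and Moser \cite{MM}. For another example, take the supports of the minimum weight vectors in a coset of a binary linear code. These satisfy $|A\triangle B\triangle C|\geq|C|$, which is the weakly triangle-free condition.

\begin{cor}
If a word lies at distance $r\geq1$ from a binary linear code of length $n$, then it has at most $s_r(n)$ nearest codewords.
\end{cor}

We also narrow the range in which the original conjecture of Bollob\'as can hold.

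\begin{thm}\label{canc:thm}
There is a cancellative 8-graph of order $30$ with more than $s_8(30)$ edges. If $r\geq9$ and $n$ is sufficiently large, there is a cancellative $r$-graph of order $n$ with more than $1.06\,s_r(n)$ edges.
\end{thm}

Our approach to Theorem \ref{main:thm} starts from the work of Sanitt and Talbot \cite{ST}, who extended Theorem \ref{bol:thm} to a different pair of forbidden 3-graphs and obtained the Tur\'an number for every $n$. They fix an edge, record in a labelled link how the rest of the 3-graph attaches to it, and prove a sharp inequality for that labelled object. We do the same, labelling each vertex outside the edge by an intersecting family of subsets of the edge. (Tents are also related to intersecting families in \cite{CLYZ}, where the aim is to bound Tur\'an densities.) In place of their induction we order the vertices at random, as in the usual proof of the Caro--Wei theorem \cite{AS}. This reduces the problem to a sharp correlation inequality, Lemma \ref{key:lem}.

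\section{Tur\'an number}
We write $[r]=\{1,\ldots,r\}$, logarithms are natural, and $\xi$ is always a uniformly random point of $[0,1]^r$. An \emph{up-set} is a family of subsets closed under taking supersets. An up-set $\F$ on $[r]$ is \emph{self-dual} if it contains exactly one of $S$ and $[r]\setminus S$ for each $S$. Its \emph{median} is the function
\[
M(x)=\max_{S\in\F}\,\min_{i\in S}x_i,\qquad x\in[0,1]^r.
\]
For example, the sets containing $i$ give the \emph{projection} $M(x)=x_i$. A median is continuous and non-decreasing, is at least $\min_ix_i$, and has the following properties.
\begin{itemize}
\item[(M1)] $M(x)>p$ iff $\{i:x_i>p\}\in\F$, and by self-duality $M(x)<p$ iff $\{i:x_i<p\}\in\F$. Hence $M(\xi)$ and $1-M(\xi)$ have the same distribution, and $\E M(\xi)=1/2$.
\item[(M2)] $M(x_1^t,\ldots,x_r^t)=M(x)^t$ for $t>0$.
\item[(M3)] As a function of $x_i$ alone, $M$ has the form $\max\{a,\min\{x_i,b\}\}$. So if $h$ is positive and non-decreasing on $(0,1]$, then $h(M(x))/h(x_i)$ is non-increasing in $x_i$.
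\end{itemize}

Both upper bounds rest on the following lemma.

\begin{lemma}\label{key:lem}
If $n\geq r\geq 1$ and $M_1,\ldots,M_{n-r}$ are medians on $[r]$, then
\[
\E\prod_{v=1}^{n-r}M_v(\xi)\geq\frac1{s_r(n)}.
\]
If $n\geq2r$ and equality holds, then every $M_v$ is a projection.
\end{lemma}

\emph{Proof of Theorems \ref{main:thm} and \ref{lym:thm}:} Let $G$ be tent-free of order $n$. Call a set \emph{covered} if it is contained in an edge. Fix an edge $A$, let $r=|A|$, and identify $A$ with $[r]$. The \emph{link} of $A$ gives each vertex $v\notin A$ the label
\[
\B_v=\{S\subseteq A:S\cup\{v\}\textrm{ is not covered}\}.
\]
This is an up-set. It contains at least one of $S$ and $A\setminus S$ for each $S\subseteq A$, since edges containing $S\cup\{v\}$ and $(A\setminus S)\cup\{v\}$ would form a tent with $A$. In particular $A\in\B_v$.

Let $\F_v\subseteq\B_v$ be a minimal up-set that contains one of each complementary pair. Then $\F_v$ is self-dual. Indeed, if it contained both $S$ and $A\setminus S$, we could delete a minimal member $S'\subseteq S$, because $A\setminus S'\in\F_v$. Let $M_v$ be the median of $\F_v$.

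Give the vertices of $G$ independent uniform values $U_v\in[0,1]$ and examine them in decreasing order of value. Starting from the empty set, keep a vertex whenever it forms a covered set with the vertices already kept. Let $\Omega_A$ be the event that
\[
\{a\in A:U_a>U_v\}\in\B_v\quad\textrm{for all }v\notin A.
\]
If $\Omega_A$ occurs then, by induction along the order, the vertices kept are exactly those of $A$. So the events $\Omega_A$, $A\in E(G)$, are disjoint.

Let $\Omega'_A\subseteq\Omega_A$ be the event defined in the same way with $\F_v$ in place of $\B_v$. By (M1) it says that $U_v<M_v((U_a)_{a\in A})$ for all $v\notin A$. Conditioning on the values in $A$ and using Lemma \ref{key:lem} gives
\begin{equation}\label{greedy:eq}
\P(\Omega_A)\geq\P(\Omega'_A)=\E\prod_{v\notin A}M_v(\xi)\geq\frac1{s_r(n)}.
\end{equation}
Summing over $A$ proves Theorem \ref{lym:thm}, and with it the bound in Theorem \ref{main:thm}.

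Now suppose that $G$ is an $r$-graph with exactly $s_r(n)$ edges, and fix an edge $A$. We claim that for each $v\notin A$ there is $\sigma(v)\in A$ such that $(A\setminus\{\sigma(v)\})\cup\{v\}$ is an edge.

If $n<2r$ then $e(G)=2^{n-r}$. As $G$ is cancellative, the map $B\mapsto B\setminus A$ is injective on $E(G)$. So it takes every subset of $V(G)\setminus A$ as a value, including $\{v\}$, and the claim holds.

If $n\geq2r$, we use the fact that equality must hold throughout (\ref{greedy:eq}). By Lemma \ref{key:lem} each $\F_v$ consists of the sets containing some $\sigma(v)\in A$. Also $\B_v=\F_v$. For if $S\in\B_v\setminus\F_v$, then any order that lists $S$, then $v$, then $A\setminus S$, and then the remaining vertices, lies in $\Omega_A\setminus\Omega'_A$. Thus $A\setminus\{\sigma(v)\}\notin\B_v$, which is the claim.

Put $\sigma(a)=a$ for $a\in A$. If $v\neq w$ and $\sigma(v)=\sigma(w)$, then $\{v,w\}$ is the symmetric difference of two edges, so no edge contains it. Hence every edge has one vertex in each of the $r$ classes $\sigma^{-1}(a)$. As $e(G)=s_r(n)$, it follows that $G=S_r(n)$. \qed

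\medskip
To prove Lemma \ref{key:lem} we divide the medians into two kinds. Let $\xi^{(i)}$ be obtained from $\xi$ by replacing $\xi_i$ with $\xi_i^{2/3}$. We say that the coordinate $i$ \emph{leads} $M$ if either $M(x)=x_i$ for all $x$, or
\[
\E\log M(\xi^{(i)})>\E\log\xi_i^{2/3}.
\]
A projection has $\E\log M(\xi)=-1$. Our structural lemma says that a median with no leading coordinate does noticeably better.

\begin{lemma}\label{struct:lem}
If no coordinate leads the median $M$, then $\E\log M(\xi)\geq-7/8$.
\end{lemma}

For the next two lemmas fix an integer $c\geq2$ and put
\[
L=\log\left(1+\frac1c\right),\qquad\beta=\frac3{4c},\qquad h(u)=1+\beta(2u-1).
\]
Then $h$ is an increasing probability density on $[0,1]$. Let $Q$ be the inverse of its distribution function. For a median $M$, evaluated at $\xi$, define
\[
\Lambda(M)=\E\left[h(M)\left(\frac1c\log M-\log h(M)\right)\right].
\]

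\begin{lemma}\label{calc:lem}
With this notation:
\begin{itemize}
\item[(i)] $Q(u)\leq u^{c/(c+1)}$ for $0\leq u\leq1$.
\item[(ii)] $\E\log Q(\xi_1)\leq-cL$.
\item[(iii)] If $\E\log M(\xi)\geq-7/8$ then $\Lambda(M)>-L$.
\end{itemize}
\end{lemma}

Call a continuous map $T=(T_1,\ldots,T_r)$ from $[0,1]^r$ to itself \emph{triangular} if each $T_i$ depends only on the first $i$ coordinates and, as a function of the $i$th, is an absolutely continuous increasing bijection of $[0,1]$. We evaluate such maps at $\xi$ and write
\[
C_i(T)=-\E\log\partial_iT_i.
\]
For all the maps that we use, $\log T_i$ and $\log\partial_iT_i$ are integrable. Let $g$ be a positive function with $\log g(T)$ integrable. Substituting $x_i=T_i$ for $i=1,\ldots,r$ in turn gives $\int g=\E[g(T)\prod_i\partial_iT_i]$. So by Jensen's inequality
\begin{equation}\label{jensen:eq}
\log\int_{[0,1]^r}g\geq\E\log g(T)-\sum_{i=1}^rC_i(T).
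\end{equation}

The next lemma gives one map that serves any number of medians at once, while moving each coordinate only a bounded amount.

\begin{lemma}\label{map:lem}
For any finite collection $(M_v)_{v\in R}$ of medians on $[r]$ there is a triangular map $W$ such that $\xi_i\leq W_i\leq Q(\xi_i)$ and $C_i(W)\geq0$ for all $i$, and
\[
\frac1c\sum_{v\in R}\E\log M_v(W)-\sum_{i=1}^rC_i(W)\geq\sum_{v\in R}\Lambda(M_v).
\]
\end{lemma}

\emph{Proof of Lemma \ref{key:lem}:} By Harris's inequality \cite{H}, non-negative non-decreasing functions of independent random variables have an expected product at least the product of their expectations. So the left hand side is at least $2^{-(n-r)}$, which equals $1/s_r(n)$ when $n<2r$.

We may therefore suppose that $n=cr+d$ with $c\geq2$ and $0\leq d<r$. Add the $r$ projections to the list, to obtain $n$ medians $M_1,\ldots,M_n$. By (M2), the substitution $\xi_i=x_i^{1/c}$ gives
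\[
\E\prod_{v=1}^{n-r}M_v(\xi)=c^{-r}\int_{[0,1]^r}g,\qquad\textrm{where}\quad g(x)=\frac{\prod_{v=1}^nM_v(x)^{1/c}}{x_1\cdots x_r}.
\]
Since $s_r(n)=c^re^{dL}$, we must show that $\log\int g\geq-dL$.

Assign each median that has a leading coordinate to one such coordinate, assigning each projection $x_i$ to $i$. Let $z_i$ be the number of medians assigned to $i$, and let $R$ index the unassigned medians. Thus $|R|+\sum_iz_i=n$. Call $i$ \emph{heavy} if $z_i\geq c+1$ and \emph{light} if $z_i\leq c$. Take the map $W$ given by Lemma \ref{map:lem} for $R$, and define the triangular map $T$ by
\[
T_i=\begin{cases}\xi_i^{c/(c+1)}&\textrm{if $i$ is heavy,}\\ W_i&\textrm{if $i$ is light.}\end{cases}
\]
By Lemma \ref{calc:lem} (i) and $c\geq2$, every $i$ satisfies
\begin{equation}\label{sandwich:eq}
\xi_i\leq W_i\leq T_i\leq\xi_i^{c/(c+1)}\leq\xi_i^{2/3}.
\end{equation}
We now estimate the terms on the right of (\ref{jensen:eq}).

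\textbf{Assigned medians.} Let $M_v$ be assigned to $i$. The ratio $M_v(x)/x_i$ is non-decreasing in $x_j$ for $j\neq i$, and by (M3) it is non-increasing in $x_i$. So (\ref{sandwich:eq}) gives $M_v(T)/T_i\geq M_v(\xi^{(i)})/\xi_i^{2/3}$. As $i$ leads $M_v$, we obtain
\begin{equation}\label{led:eq}
\E\log M_v(T)\geq\E\log T_i,
\end{equation}
and this is strict unless $M_v$ is a projection.

\textbf{Unassigned medians.} By Lemma \ref{struct:lem} and Lemma \ref{calc:lem} (iii), we have $\Lambda(M_v)>-L$ for each $v\in R$. Since $T\geq W$ in every coordinate and $C_i(W)\geq0$, Lemma \ref{map:lem} gives
\begin{equation}\label{rest:eq}
\frac1c\sum_{v\in R}\E\log M_v(T)-\sum_{i\textrm{ light}}C_i(T)\geq-|R|L,
\end{equation}
and this is strict unless $R=\emptyset$.

\textbf{Coordinates.} If $i$ is light then $z_i/c-1\leq0$ and $T_i\leq Q(\xi_i)$. So by Lemma \ref{calc:lem} (ii),
\begin{equation}\label{light:eq}
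\left(\frac{z_i}c-1\right)\E\log T_i\geq-(z_i-c)L.
\end{equation}
If $i$ is heavy then $\E\log T_i=-c/(c+1)$ and $C_i(T)=L-1/(c+1)$. Since $L>1/(c+1)$,
\begin{equation}\label{heavy:eq}
\left(\frac{z_i}c-1\right)\E\log T_i-C_i(T)=-L-\frac{z_i-c-1}{c+1}\geq-(z_i-c)L.
\end{equation}

Substituting (\ref{led:eq})--(\ref{heavy:eq}) into (\ref{jensen:eq}) yields
\[
\log\int g\geq-|R|L-\sum_{i=1}^r(z_i-c)L=-(n-cr)L=-dL.
\]
Equality requires equality in (\ref{led:eq}) and (\ref{rest:eq}), and so forces every $M_v$ to be a projection. \qed

\medskip
The map $W$ is a coordinatewise maximum of Knothe maps \cite{K}. Knothe couplings were combined with maxima and minima in \cite{GRST} to prove the four functions theorem.

\medskip
\emph{Proof of Lemma \ref{map:lem}:} If $R=\emptyset$ take the identity map. Otherwise fix $v\in R$. By (M1), the function $\rho(x)=h(M_v(x))$ is a probability density on $[0,1]^r$. It is continuous and lies between $1-\beta$ and $1+\beta$. Define $W^v_1,\ldots,W^v_r$ in turn by letting $W^v_i$ be the $\xi_i$-quantile of the conditional distribution of $x_i$ under $\rho$, given that $x_j=W^v_j$ for all $j<i$.

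The map $W^v$ is triangular and $W^v(\xi)$ has density $\rho$. The derivative $\partial_iW^v_i$ is the reciprocal of the conditional density at $W^v_i$, so it is continuous and is bounded away from $0$ and $\infty$. Multiplying these derivatives gives $\prod_i\partial_iW_i^v=1/\rho(W^v)$. Therefore
\begin{equation}\label{one:eq}
\frac1c\E\log M_v(W^v)-\sum_{i=1}^rC_i(W^v)=\int\rho\left(\frac1c\log M_v-\log\rho\right)=\Lambda(M_v).
\end{equation}

The conditional density of $x_i$ is proportional to
\[
\psi(u)=\int h(M_v(x_1,\ldots,x_{i-1},u,x_{i+1},\ldots,x_r))\,dx_{i+1}\cdots dx_r.
\]
Here $\psi$ is non-decreasing, while $\psi/h$ is non-increasing by (M3). So the conditional distribution stochastically dominates the uniform distribution, and is dominated by the distribution with density $h$. In terms of quantiles, $\xi_i\leq W^v_i\leq Q(\xi_i)$.

Now put $W_i=\max_{v\in R}W^v_i$. This defines a triangular map with $\xi_i\leq W_i\leq Q(\xi_i)$, and $M_v(W)\geq M_v(W^v)$ for every $v\in R$. In view of (\ref{one:eq}), it remains to show that
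\begin{equation}\label{sub:eq}
0\leq C_i(W)\leq\sum_{v\in R}C_i(W^v).
\end{equation}
Let $\omega(t)=t-1-\log t$, which is non-negative. For any triangular map $T$ we have $\E\,\partial_iT_i=1$, and hence $C_i(T)=\E\,\omega(\partial_iT_i)\geq0$. Almost everywhere, $\partial_iW_i$ equals $\partial_iW^v_i$ for some $v$ attaining the maximum. Thus $\omega(\partial_iW_i)\leq\sum_v\omega(\partial_iW^v_i)$, and taking expectations gives (\ref{sub:eq}). \qed

\medskip
\emph{Proof of Lemma \ref{calc:lem}:} We use $0.81<2\log(3/2)<0.8125$ when $c=2$, and
\[
1-\frac1{2c}<cL<1-\frac1{2c}+\frac1{3c^2}\leq1-\frac7{18c}\qquad\textrm{when }c\geq3.
\]

(i) By concavity, $u^{1/c}\leq1-(1-u)/c\leq1-\beta(1-u)$. So the distribution function of $h$, which is $u(1-\beta(1-u))$, is at least $u^{(c+1)/c}$.

(ii) We have $\E\log Q(\xi_1)=\int_0^1h(u)\log u\,du=-1+3/(8c)$. The upper bounds above give $cL\leq1-3/(8c)$.

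(iii) Let $y=2M(\xi)-1$, so that $h(M)=1+\beta y$. By (M1), $y$ is symmetric about $0$. We have
\[
\log M=-\log2+\tfrac12\log(1-y^2)+\operatorname{artanh}y,
\]
and hence $\E\log M=-\log2+\frac12\E\log(1-y^2)$. Comparing power series shows that $y\operatorname{artanh}y\geq\frac12y^2-\frac12\log(1-y^2)$. Thus
\begin{align*}
\E[h(M)\log M]&=\E\log M+\beta\,\E[y\operatorname{artanh}y]\\
&\geq(1-\beta)\E\log M-\beta\log2+\frac\beta2\E y^2.
\end{align*}
Using symmetry again, and $\beta<1/2$,
\[
\E[h(M)\log h(M)]=\sum_{k\geq1}\frac{\E(\beta y)^{2k}}{2k(2k-1)}\leq\frac{\beta^2\,\E y^2}{2(1-\beta^2)}\leq\frac23\beta^2\,\E y^2=\frac\beta{2c}\E y^2.
\]
The terms in $\E y^2$ cancel in $c\Lambda(M)$. Since $7/8-\log2>0.18$, we are left with
\[
-c\Lambda(M)\leq\frac78-\beta\left(\frac78-\log2\right)<\frac78-\frac{0.135}c.
\]
The right hand side is $0.8075$ for $c=2$, and is less than $1-1/(2c)$ for $c\geq3$. In both cases it is less than $cL$. \qed

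\medskip
It remains to prove the structural lemma. A \emph{$p$-random} set contains each element independently with probability $p$. We need a standard fact about up-sets (see \cite[Section 2.5]{G}), which Ellis, Keller and Lifshitz \cite{EKL} applied to the stability of intersecting families.

\begin{lemma}\label{iso:lem}
Let $\gamma(p)$ be the probability that a $p$-random set lies in a given up-set, and let $0<p_0<1$ and $k>0$. If $\gamma(p_0)\leq p_0^k$, then $\gamma(p)\leq p^k$ for all $p\leq p_0$. If $\gamma(p_0)\geq p_0^k$, then $\gamma(p)\geq p^k$ for all $p\geq p_0$.
\end{lemma}

\emph{Proof of Lemma \ref{iso:lem}:} Both statements follow from $\gamma(p^t)\leq\gamma(p)^t$ for $t\geq1$, which we prove by induction on the size of the ground set. It is trivial for the empty ground set. Conditioning on one element gives $\gamma(p)=pa+(1-p)b$, where $a\geq b$ are the conditional probabilities at $p$. By induction $\gamma(p^t)\leq p^ta^t+(1-p^t)b^t$. By convexity of $x^t$,
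\[
(pa+(1-p)b)^t-(pa)^t\geq b^t-(pb)^t,
\]
so this bound is at most $\gamma(p)^t$. \qed

\medskip
Let $M$ be the median of $\F$, and let $\gamma_i(p)$ be the probability that a $p$-random subset $S$ of $[r]\setminus\{i\}$ lies in $\F$. By self-duality, $S\cup\{i\}$ lies in $\F$ with probability $1-\gamma_i(1-p)$. Let $X$ be obtained from $\xi$ by replacing $\xi_i$ with $\xi_i^{1/s}$, where $s\geq1$. By (M1),
\[
\P(M(X)<p)=p^s(1-\gamma_i(1-p))+(1-p^s)\gamma_i(p).
\]
A random variable $Y$ in $(0,1]$ has $\E\log Y=-\int_0^1\P(Y<p)\,dp/p$. Hence
\begin{equation}\label{kernel:eq}
\E\log M(X)+\frac1s=\int_0^1\gamma_i(p)K_s(p)\,dp,
\end{equation}
where
\[
K_s(p)=(1-p)^{s-1}+p^{s-1}-\frac1p.
\]
The integral converges because $\gamma_i(0)=0$. Note that $K_1(p)=2-1/p$ is negative for $p<1/2$ and positive for $p>1/2$.

The \emph{influence} $I_i$ of $i$ is the probability that adding $i$ to a $\frac12$-random subset of $[r]\setminus\{i\}$ changes whether it belongs to $\F$. Thus $I_i=1-2\gamma_i(1/2)$. We first deal with medians that have no very influential coordinate.

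\begin{lemma}\label{spread:lem}
If $I_i<7/8$ for all $i$, then $\E\log M(\xi)\geq-17/20$.
\end{lemma}

\emph{Proof of Lemma \ref{spread:lem}:} We use induction on $r$. For $r=1$ we have $I_1=1$ and there is nothing to prove, so let $r\geq2$.

\textbf{Case (i):} Some $i$ has $I_i\geq7/16$.

Then $1/16<\gamma_i(1/2)\leq9/32$, so $\gamma_i(1/2)=2^{-k}$ with $5/3<k<4$. Lemma \ref{iso:lem} shows that $(\gamma_i(p)-p^k)K_1(p)\geq0$ for all $p$. By (\ref{kernel:eq}),
\[
\E\log M(\xi)+1\geq\int_0^1p^kK_1(p)\,dp=\frac{k-1}{k(k+1)}\geq\frac3{20},
\]
where the last inequality is equivalent to $(3k-5)(k-4)\leq0$.

\textbf{Case (ii):} Every $i$ has $I_i<7/16$.

For $i<j$, let $M^{ij}$ be the median on $r-1$ coordinates obtained from $M$ by setting $x_j=x_i$. The merged coordinate has influence $I_i+I_j$. Any other coordinate $l$ has influence at most $2I_l$, since merging amounts to conditioning on an event of probability $1/2$. So all influences in $M^{ij}$ are less than $7/8$, and by induction $\E\log M^{ij}\geq-17/20$. It is now enough to find a pair with $\E\log M^{ij}\leq\E\log M$.

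Let $f(p_1,\ldots,p_r)$ be the probability that $\F$ contains a random set in which each $l$ appears independently with probability $p_l$. This polynomial is multilinear, and $\mu(p)=f(p,\ldots,p)$ equals $\P(M(\xi)<p)$ by (M1). Define $\mu^{ij}$ in the same way for $M^{ij}$. Conditioning on the elements $i$ and $j$ gives
\[
\mu^{ij}(p)-\mu(p)=p(1-p)\,\partial_i\partial_jf(p,\ldots,p).
\]
The sum of these differences over all $i<j$ is $\frac12p(1-p)\mu''(p)$. Therefore
\[
\sum_{i<j}\left(\E\log M^{ij}-\E\log M\right)=-\frac12\int_0^1(1-p)\mu''(p)\,dp=-\frac{1-\mu'(0)}2.
\]
Finally $\mu'(0)$ is the number of singletons in $\F$, which is at most one. So the sum is not positive, and a suitable pair exists. \qed

\medskip
\emph{Proof of Lemma \ref{struct:lem}:} The function $K=K_{3/2}$ is concave on $(0,1]$ and tends to $-\infty$ at $0$. Also $K(3/4)>0$ and $K(1)=0$. So there is $p_0<3/4$ such that $K$ is negative on $(0,p_0)$ and positive on $(p_0,1)$.

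We claim that $\gamma_i(p_0)>p_0^4$ for every $i$. If $\gamma_i(p_0)=0$, then every member of $\F$ contains $i$, so $M(x)=x_i$ and $i$ leads $M$. If $\gamma_i(p_0)=p_0^k$ with $k\geq4$, then Lemma \ref{iso:lem} and the signs of $K$ give
\[
\int_0^1\gamma_i(p)K(p)\,dp\geq\int_0^1p^kK(p)\,dp\geq p_0^{k-4}\int_0^1p^4K(p)\,dp.
\]
The last integral equals
\[
\frac{256}{3465}+\frac2{11}-\frac14=\frac{79}{13860}>0.
\]
By (\ref{kernel:eq}) with $s=3/2$, it again follows that $i$ leads $M$. This proves the claim. Lemma \ref{iso:lem} now gives $\gamma_i(p)\geq p^4$ for all $i$ and all $p\geq3/4$.

By Lemma \ref{spread:lem} we may suppose that $I_i\geq7/8$ for some $i$, that is, $\gamma_i(1/2)\leq1/16$. Then $\gamma_i(p)\leq p^4$ for $p\leq1/2$, by Lemma \ref{iso:lem}. Applying (\ref{kernel:eq}) with $s=1$, and discarding the non-negative contribution of $[1/2,3/4]$, we obtain
\begin{align*}
\E\log M(\xi)+1&\geq\int_0^{1/2}p^4K_1(p)\,dp+\int_{3/4}^1p^4K_1(p)\,dp\\
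&=-\frac1{320}+\frac{687}{5120}=\frac{671}{5120}>\frac18.
\end{align*}
\qed

\section{Cancellative $r$-graphs}
The following construction modifies that of Shearer \cite{Sh}, which uses classes of size three.

\medskip
\emph{Proof of Theorem \ref{canc:thm}:} Let $k=r-2$. Take $k$ classes of five vertices, and label the vertices of each class by the elements of $\mathbb{Z}_5$. The edges of $H_r$ are the sets that have three vertices in one class, one vertex in every other class, and labels summing to zero. There are $k\binom53$ choices for the triple, and each extends to an edge in $5^{k-2}$ ways. So $e(H_r)=10k\cdot5^{k-2}$.

Suppose that $A\neq B$ and $C$ are edges with $A\triangle B\subseteq C$. Every edge meets every class in an odd number of vertices, so $A\triangle B$ meets every class in an even number. As it lies in $C$, it consists of two vertices from a single class. One of these is in $A$ and the other is in $B$, and their labels differ. So $A$ and $B$ have different label sums, a contradiction. Hence $H_r$ is cancellative.

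For $r=8$ the order is $30$, and
\[
e(H_8)=37500>36864=4^6\cdot3^2=s_8(30).
\]

For $r\geq9$, replace the vertices of $H_r$ by disjoint cells of nearly equal size and total size $n$. Replace each edge by all transversals of its cells. Suppose that $A\neq B$ and $A\triangle B\subseteq C$ in this new $r$-graph. Since $H_r$ is cancellative, $A$ and $B$ meet the same cells. But then $C$ has two vertices in one cell, which is impossible. So the new $r$-graph is cancellative, and its size is
\[
(1+o(1))\,10k\cdot5^{k-2}\left(\frac n{5k}\right)^r=(1+o(1))\,\frac{2r}{125}\left(1+\frac2k\right)^{k+1}s_r(n).
\]
Since $(1+2/k)^{k+1}>e^2$ and $18e^2/125>1.06$, the result follows. \qed

\section{Conclusion}
The balanced complete $r$-partite $r$-graph is extremal among weakly triangle-free $r$-graphs for every $n$ and $r$, whereas among cancellative $r$-graphs it can be beaten for every $r\geq8$. Our results do not decide Bollob\'as's conjecture for $5\leq r\leq7$. For $r=8$ the blow-ups of $H_8$ used above have only about $0.96\,s_8(n)$ edges when $n$ is large, so we do not know whether the conjecture holds in that case for all sufficiently large $n$.

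\end{document}
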